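\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{The hamburger theorem for many measures\\ and the Kano--Suzuki conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kano and Suzuki conjectured that every colored set of $dn$ points in general position in $\R^d$, with at most $n$ points of each color, can be partitioned into $n$ disjoint rainbow $(d-1)$-dimensional simplices. Kano and Kyn\v{c}l proved this for $d+1$ colors using their hamburger theorem. We extend the hamburger theorem to any number of measures, with a convex partition in place of a hyperplane, and we prove the conjecture for all $d\le 4$ and for all $n\le 13$. We then show that the conjecture is false in general. If neither $n$ nor $n+1$ is a prime power, in particular if $n=14$, there is a counterexample with $d+7$ colors in every sufficiently large dimension $d$. This also disproves a conjecture of Holmsen, Kyn\v{c}l and Valculescu.
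\end{abstract}

\section{Introduction}

Any $n$ red and $n$ blue points in general position in the plane can be joined by $n$ pairwise disjoint red--blue segments. Akiyama and Alon~\cite{AA} extended this fact to $d$ colors in $\R^d$, and Kano and Kyn\v{c}l~\cite{KK} to $d+1$ colors.

Let $[m]=\{1,2,\dots,m\}$. A finite set $X\subset\R^d$ is in \emph{general position} if all its subsets of size at most $d+1$ are affinely independent. It is \emph{$r$-colored} if it is partitioned into color classes $X_1,\dots,X_r$. A subset $Y\subseteq X$ is \emph{rainbow} if $|Y\cap X_i|\le 1$ for every $i$, and \emph{balanced} if $|Y\cap X_i|\le |Y|/d$ for every $i$.

\begin{theorem}[Akiyama and Alon~\cite{AA}; Kano and Kyn\v{c}l~\cite{KK}]\label{thm_known}
Let $d\ge 2$ and $r\in\{d,d+1\}$. Every balanced $r$-colored set of $dn$ points in general position in $\R^d$ can be partitioned into $n$ rainbow sets of size $d$ with pairwise disjoint convex hulls.
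\end{theorem}

In the plane the number of colors is irrelevant, as shown by Aichholzer et al.~\cite{A+} and by Kano, Suzuki and Uno~\cite{KSU}. The same was conjectured in all dimensions.

\begin{conjecture}[Kano and Suzuki; see {\cite[Conjecture 3]{KK}}]\label{conj}
The conclusion of Theorem~\ref{thm_known} holds for all $r\ge d\ge 3$ and $n\ge 1$.
\end{conjecture}

Holmsen, Kyn\v{c}l and Valculescu~\cite{HKV} made a more general conjecture, in which the parts have $k\ge d$ points and must contain at least $d$ colors. They proved it for $d=2$, and Blagojevi\'c, Rote, Steinmeyer and Ziegler~\cite{BRSZ} proved it for $r=d$. Blagojevi\'c, Pali\'c, Sober\'on and Ziegler~\cite{BPSZ} obtained continuous analogues. To our knowledge, Conjecture~\ref{conj} was open in every dimension $d\ge3$.

We prove the following two theorems.

\begin{theorem}\label{thm_true}
Conjecture~\ref{conj} holds, for any number of colors, whenever $d\le 4$ or $n\le 13$.
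\end{theorem}

\begin{theorem}\label{thm_false}
Let $n\ge 2$ be an integer such that neither $n$ nor $n+1$ is a prime power. For every sufficiently large $d$ there is a balanced $(d+7)$-colored set of $dn$ points in general position in $\R^d$ that has no partition into $n$ rainbow sets with pairwise disjoint convex hulls.
\end{theorem}

The smallest $n$ covered by Theorem~\ref{thm_false} is $14$, so the bound $13$ in Theorem~\ref{thm_true} is best possible. Both Conjecture~\ref{conj} and the conjecture of Holmsen, Kyn\v{c}l and Valculescu are therefore false. Theorem~\ref{thm_true} is proved in Section~\ref{sec_discrete} and Theorem~\ref{thm_false} in Section~\ref{sec_counter}.

\subsection{Simultaneous partitions of measures}

Let $\mu_1,\dots,\mu_r$ be finite Borel measures on $\R^d$ with sum $\mu$. Following~\cite{KK}, we call them \emph{balanced} in a set $C$ if $\mu_i(C)\le\mu(C)/d$ for every $i$. The case $r=d+1$ of Theorem~\ref{thm_known} rests on the following result, which we quote in a simplified form.

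\begin{theorem}[The hamburger theorem~\cite{KK}]\label{thm_hamburger}
Let $d\ge2$ and let $\mu_1,\dots,\mu_{d+1}$ be absolutely continuous measures balanced in $\R^d$, with $\mu(\R^d)=1$. Then some hyperplane cuts $\R^d$ into two halfspaces $H$ such that the measures are balanced in each of them and $\mu(H)\ge 1/(d+1)$.
\end{theorem}

With more measures a hyperplane is not enough. For $d+2$ measures and $d\ge4$, an example of P\'alv\"olgyi admits no nontrivial balanced cut. For five measures in $\R^3$, no fixed fraction of the mass can be guaranteed on both sides. Both examples appear in~\cite{KK}. We show that a bounded number of convex pieces is always enough.

\begin{theorem}[The hamburger theorem for many measures]\label{thm_many}
Let $r\ge d\ge 2$ and let $p>d$ be a prime power. Let $\mu_1,\dots,\mu_r$ be absolutely continuous measures balanced in $\R^d$, with $\mu(\R^d)=1$. Then $\R^d$ can be divided into at least $2$ and at most $p$ convex polyhedra $C$ with disjoint interiors such that the measures are balanced in each of them and $\mu(C)$ is a positive integer multiple of $1/p$.
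\end{theorem}

One can always take $p\le 2d$. If $d+1$ is a prime power, we recover the bound $1/(d+1)$ of Theorem~\ref{thm_hamburger}, and this bound is optimal for convex partitions too. Indeed, place $d+1$ equal measures on small balls that no hyperplane meets simultaneously. Then some piece $C$ has $\mu_i(C)=0$ for some $i$. The measures are balanced in the complement of $C$, which gives $\mu(C)\le 1/(d+1)$.

Our pieces are cells of a power diagram, as in the equipartition theorems for $d$ measures by Sober\'on~\cite{So}, Karasev, Hubard and Aronov~\cite{KHA}, and Blagojevi\'c and Ziegler~\cite{BZ}. We gain room by allowing several of the $p$ parts to share a cell.

The counterexample uses the following strengthening of a theorem of \"Ozaydin~\cite{Oz}.

\begin{theorem}[Avvakumov, Karasev and Skopenkov~{\cite[Theorem 2.2]{AKS}}]\label{thm_AKS}
If $m\ge2$ is not a prime power, then every finite complex with a free action of the symmetric group $\mathfrak{S}_m$ has an equivariant map to $(\R^2)^m\setminus\{(x,\dots,x);\ x\in\R^2\}$.
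\end{theorem}

Maps of this kind underlie the counterexamples to the topological Tverberg conjecture~\cite{MW,BFZ}, where the Whitney trick converts them into geometric objects. Here we instead let color classes act as gates of a circuit that approximates the map. Circuits have been encoded in fair division problems before, for instance in the hardness proofs of Filos-Ratsikas and Goldberg~\cite{FG}.

\section{Proof of the hamburger theorem for many measures}

Let $p=\ell^e$ with $\ell$ prime, and identify $[p]$ with the group $G=(\mathbb{Z}_\ell)^e$, acting on itself by translations. We need a known variant of Dold's theorem (see~\cite{Vo}), and we recall its proof.

\begin{lemma}\label{lem_dold}
Let $G$ act on the sphere $S^m$, $m\ge2$, and on a finite simplicial complex $K$ of dimension less than $m$. If there is an equivariant map $S^m\to K$, then $G$ fixes a point of $K$.
\end{lemma}

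\begin{proof}
Passing to the component containing the image, we may assume that $K$ is connected. If there is no fixed point, then by Borel's theorem~\cite[Chapter IV]{Hs} the map $H^*(BG;\mathbb{F}_\ell)\to H^*_G(K;\mathbb{F}_\ell)$ is not injective. As $\dim K<m$, a nonzero class in the bottom row of the spectral sequence of the Borel fibration of $K$ becomes zero in $E_{m+1}$. By naturality the same happens for $S^m$. But for $S^m$ we have $E_2=E_{m+1}$, a contradiction.
\end{proof}

Let $\mu$ be a nonzero finite Borel measure on $\R^d$, $d\ge2$. A \emph{sharing} is a $p$-tuple $z=(z_1,\dots,z_p)$ of nonnegative functions in $L^2(\mu)$ with sum $1$. With the weak topology, the sharings form a compact metrizable space $\mathcal{Z}$, on which $G$ acts by permuting indices. A sharing is \emph{subordinate} to affine functions $f_1,\dots,f_p$ if, for every $j$, the function $z_j$ vanishes $\mu$-almost everywhere on the set where $f_j<\max_k f_k$. We write $t^+=\max\{t,0\}$.

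\begin{lemma}\label{lem_zero}
Let $\Omega$ be a finite $G$-set and let $\psi\colon\mathcal{Z}\to[0,\infty)^\Omega$ be continuous and equivariant. Suppose that for every $z$, the support of $\psi(z)$ has at most $(d+1)(p-1)-1$ elements and contains no orbit of $G$. Then there are affine functions $f_1,\dots,f_p$, not all equal, and a sharing $z$ subordinate to them with $\psi(z)=0$.
\end{lemma}

\begin{proof}
The $p$-tuples $f$ of affine functions with sum $0$ and coefficient vector of norm $1$ form a sphere $S^m$, where $m=(d+1)(p-1)-1$. For a positive integer $t$ define a continuous equivariant map $z^t\colon S^m\to\mathcal{Z}$ by
\[
z^t_j(f)=\frac{\exp(tf_j)}{\sum_k \exp(tf_k)}.
\]
Let $K$ be the simplicial complex of all subsets of $\Omega$ that have at most $m$ elements and contain no orbit. It has dimension less than $m$, and it has no fixed point, since the support of a fixed point is a union of orbits. If $\psi\circ z^t$ had no zero, dividing it by the sum of its coordinates would give an equivariant map $S^m\to K$. So by Lemma~\ref{lem_dold} it has a zero $f^t$.

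Along a subsequence, $f^t\to f$ and $z^t(f^t)\to z$, and then $\psi(z)=0$. On the set where $f_j<\max_k f_k$, the functions $z^t_j(f^t)$ tend to $0$ pointwise. By dominated convergence, $z$ is subordinate to $f$.
\end{proof}

For a measure $\nu\le\mu$ we write $\nu(z_j)=\int z_j\,d\nu$. This is a continuous function on $\mathcal{Z}$.

\begin{lemma}\label{lem_share}
Let $p>d$, and let $\mu_1,\dots,\mu_r$ be finite Borel measures with sum $\mu$ that are balanced in $\R^d$. Then there are affine functions $f_1,\dots,f_p$, not all equal, and a subordinate sharing $z$ such that $\mu(z_j)=\mu(\R^d)/p$ and $\mu_i(z_j)\le\mu(z_j)/d$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\psi$ have the coordinates
\[
\bigl(\mu_i(z_j)-\mu(z_j)/d\bigr)^+ \quad (i\in[r],\ j\in[p]) \qquad\text{and}\qquad \bigl(\mu(z_j)-\mu(\R^d)/p\bigr)^+\quad (j\in[p]).
\]
For a fixed $j$, at most $d-1$ coordinates of the first kind are positive. For a fixed $i$ they are not all positive, because the measures are balanced in $\R^d$. At most $p-1$ coordinates of the second kind are positive. Thus the support contains no orbit, and its size is at most $dp-1$. Since $p\ge d+1$, we have $dp-1\le(d+1)(p-1)-1$, and Lemma~\ref{lem_zero} applies.
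\end{proof}

To prove Theorem~\ref{thm_many}, apply Lemma~\ref{lem_share}. For each of the distinct functions $f$ among $f_1,\dots,f_p$, let $C_f$ be the convex polyhedron where $f=\max_k f_k$. These polyhedra cover $\R^d$, and any two of them meet inside a hyperplane. By absolute continuity, $\mu_i(C_f)$ is the sum of $\mu_i(z_j)$ over all $j$ with $f_j=f$. The theorem follows. \qed

\section{A discrete version}\label{sec_discrete}

\begin{theorem}\label{thm_discrete}
Let $d,n\ge2$ and let $X$ be a balanced colored set of $dn$ points in general position in $\R^d$. Assume that
\begin{enumerate}
\item[(a)] $n$ is divisible by a prime power greater than $d$, or
\item[(b)] $n$ is a prime power, or
\item[(c)] $n+1$ is a prime.
\end{enumerate}
Then $X$ can be partitioned into at least two nonempty balanced sets with pairwise disjoint convex hulls and with sizes divisible by $d$.
\end{theorem}

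Theorem~\ref{thm_true} follows by induction on $n$, the case $n=1$ being trivial. Indeed, every $n$ with $2\le n\le13$ is a prime power or one of $6,10,12$, so it satisfies (b) or (c). If $d\le4$ and (a) fails, then $n$ divides $12$, and again (b) or (c) holds.

\subsection{Proof of Theorem~\ref{thm_discrete}}

Let $X_1,\dots,X_r$ be the nonempty color classes, so $r\ge d$. Let $\mu_i$ be the counting measure on $X_i$ and let $\mu=\sum_i\mu_i$. For a sharing $z$ and $S\subseteq X$ we write $z_j(S)=\sum_{x\in S}z_j(x)$.

\paragraph{Rounding.}
The first step is in the spirit of the flow argument in~\cite{BRSZ}. Given affine functions $f_1,\dots,f_n$, let $\kappa_j(S)$ be the number of colors among the points $x\in S$ with $f_j(x)=\max_kf_k(x)$. We claim that it suffices to find $f_1,\dots,f_n$, not all equal, with
\begin{equation}\label{eq_rado}
\sum_{j=1}^n\min\{d,\kappa_j(S)\}\ge|S|\qquad\text{for every }S\subseteq X.
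\end{equation}
By Rado's theorem~\cite{Ra}, a finite family of subsets of a matroid has an independent system of distinct representatives if and only if the union of any $t$ of its members has rank at least $t$. Take the matroid on $[r]\times[n]$ in which a set is independent if it has at most $d$ pairs $(i,j)$ for each $j$. To $x\in X_i$ assign the set of pairs $(i,j)$ with $f_j(x)=\max_kf_k(x)$. Rado's condition is exactly~\eqref{eq_rado}. Hence $X$ has a partition into rainbow sets $Y_1,\dots,Y_n$ of size $d$ such that $f_j=\max_kf_k$ on $Y_j$.

Merge the sets $Y_j$ that have the same function $f_j$. We obtain at least two balanced sets, with sizes divisible by $d$. Any two of them are weakly separated by a hyperplane $h$ of the form $f_j=f_k$. Their convex hulls could meet only in $h$. But $X\cap h$ is affinely independent, so its disjoint subsets have disjoint convex hulls. This proves the claim.

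\paragraph{Cases (a) and (b).}
It is enough to find $f_1,\dots,f_n$, not all equal, and a subordinate sharing with
\begin{equation}\label{eq_frac}
z_j(X)=d\quad\text{and}\quad z_j(X_i)\le1\qquad\text{for all } i,j.
\end{equation}
Indeed, then $z_j(S)\le\min\{d,\kappa_j(S)\}$, and summing over $j$ gives~\eqref{eq_rado}.

In case (a), write $n=pq$ with a prime power $p>d$, and apply Lemma~\ref{lem_share}. Repeating each $f_j$ exactly $q$ times and giving each copy the function $z_j/q$, we get~\eqref{eq_frac}.

In case (b), let $p=n$, and let $\psi$ have the coordinates $(z_j(X_i)-1)^+$ and $(z_j(X)-d)^+$. For a fixed $i$, at most $|X_i|-1<n$ coordinates of the first kind are positive. At most $n-1$ coordinates of the second kind are positive. If $r\ge d+1$, the total is at most
\[
dn-r+n-1\le(d+1)(n-1)-1,
\]
and Lemma~\ref{lem_zero} gives~\eqref{eq_frac}. If $r=d$, we omit the coordinates of the second kind. At most $d(n-1)$ positive coordinates remain, and the inequalities in~\eqref{eq_frac} now imply the equalities.

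\paragraph{Case (c).}
We share the points among $p=n+1$ parts and then discard one part, an idea used for the colored Tverberg problem by Blagojevi\'c, Matschke and Ziegler~\cite{BMZ}. The difficulty is to arrange that the remaining parts can absorb all the points.

For a sharing $z$, an index $j\in[p]$, and sets $S\subseteq X$, $J\subseteq[p]$, let
\[
\gamma_j(S)=\sum_{i=1}^r\min\{1,\,p\,z_j(S\cap X_i)\},\qquad F(S,J)=|X\setminus S|+\sum_{j\in J}\gamma_j(S),\qquad \rho(J)=\min_{S\subseteq X}F(S,J).
\]
Each $\gamma_j$ is monotone and submodular. Therefore
\[
F(S\cap S',J\cup J')+F(S\cup S',J\cap J')\le F(S,J)+F(S',J'),
\]
and so $\rho$ is submodular. For nonempty $A\subseteq[p]$ let
\[
\tau(A)=d(p-|A|)-\rho([p]\setminus A),\qquad\text{and let}\qquad M=\max_A\tau(A).
\]
We have $\tau([p])=0$, so $M\ge0$. By submodularity,
\begin{equation}\label{eq_super}
\tau(A\cup A')\ge\tau(A)+\tau(A')-M\qquad\text{whenever }A\cap A'\ne\emptyset.
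\end{equation}
For $\theta>0$, let $\pi_\theta$ be the partition of $[p]$ into the components of the hypergraph with edge set $\{A;\ \tau(A)>M-\theta\}$. Call a partition of $[p]$ \emph{proper} if it has at least $2$ and at most $p-1$ blocks.

We define $\psi$ with two kinds of coordinates. The first are $(z_j(X_i)-n/p)^+$ for $i\in[r]$ and $j\in[p]$. For a fixed $i$, at most $|X_i|\le n$ of them are positive, since $(|X_i|+1)n/p\ge|X_i|$. The second are indexed by the proper partitions $\pi$, and $\psi_\pi(z)$ is the Lebesgue measure of
\[
\{\theta\in(0,M/p);\ \pi_\theta=\pi\}.
\]
Given $z$, for all but finitely many $\theta$, membership in this set is unchanged by small perturbations of $z$. Hence $\psi_\pi$ is continuous. The partitions $\pi_\theta$ form a chain under refinement, so at most $p-2$ coordinates of the second kind are positive. Since $p$ is prime, the orbit of a proper partition consists of $p$ partitions with the same number of blocks, and so it does not lie in a chain.

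Altogether, the support of $\psi(z)$ contains no orbit and has size at most $dn+p-2=(d+1)(p-1)-1$. By Lemma~\ref{lem_zero} there are $f_1,\dots,f_p$, not all equal, and a subordinate sharing $z$ with $\psi(z)=0$. In particular, $z_j(X_i)\le n/p$ for all $i,j$.

We first show that $\tau(\{k\})\le0$ for every $k\in[p]$. Let $T$ be a subset of a color class, and let $t$ be the number of indices $j\ne k$ with $z_j(T)\ge1/p$. If $t<|T|$, then the sum of $z_j(T)$ over the other indices $j\ne k$ is at least $|T|-(t+1)n/p\ge|T|/p$. So $\sum_{j\ne k}\min\{1,p\,z_j(T)\}\ge|T|$, and this is obvious also for $t\ge|T|$. Summing over the colors, we get $\sum_{j\ne k}\gamma_j(S)\ge|S|$ for all $S\subseteq X$. Thus $\rho([p]\setminus\{k\})\ge dn$, as required.

Next we show that $M=0$. Suppose that $M>0$ and let $0<\theta<M/p$. A set $A$ with $\tau(A)=M$ has at least two elements, so $\pi_\theta$ has at most $p-1$ blocks. If $\pi_\theta$ had a single block, then $[p]$ would be a union of at most $p$ edges, each after the first meeting the union of the preceding ones. Then~\eqref{eq_super} would give $\tau([p])>M-p\theta>0$, which is false. So $\pi_\theta$ is always proper, and $\sum_\pi\psi_\pi(z)=M/p>0$, a contradiction.

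We have proved that $\rho(J)\ge d|J|$ for every $J\subsetneq[p]$. Since $p\ge3$, we can discard one function, say $f_p$, so that $f_1,\dots,f_n$ are not all equal. As $z$ is subordinate to $f_1,\dots,f_p$, we have $\kappa_j(S)\ge\gamma_j(S)$ for $j\in[n]$. Given $S$, let $J=\{j\in[n];\ \kappa_j(S)<d\}$. Then
\[
\sum_{j=1}^n\min\{d,\kappa_j(S)\}\ge d(n-|J|)+\rho(J)-|X\setminus S|\ge dn-|X\setminus S|=|S|.
\]
This is~\eqref{eq_rado}, and the proof is complete. \qed

\section{The counterexample}\label{sec_counter}

In this section we prove Theorem~\ref{thm_false}. Fix $n$ as in the theorem, so $n\ge14$, and let $N=7n$. Let $\Delta$ be the simplex of all nonnegative vectors $s=(s(1),\dots,s(N))$ with sum $1$, with the $\ell_1$-metric. An \emph{$m$-configuration} is a set of $m$ points of $\Delta$ with pairwise disjoint supports. Any two of its points are at distance $2$. With the Hausdorff metric, the $m$-configurations form a compact space $\C_m$.

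The plan is as follows. We build a colored set in which a partition into $n$ disjoint rainbow simplices would encode an $n$-configuration $P$. Most color classes serve to compute a map $\Delta\to\R^5$, and five more classes force this map to be constant on $P$. The map may depend on $P$, but only through imprecise order statistics. We first show that this information suffices to make the map nonconstant on $P$.

\subsection{A map that is never constant}

For a function $g$ on $\Delta$ and $P\in\C_n$, let $I(g,P)$ be the closed interval between the third and the fourth largest of the $n$ values of $g$ on $P$, counted with multiplicity. The \emph{oscillation} of a vector-valued map on $P$ is the $\ell_\infty$-diameter of the image of $P$.

\begin{lemma}\label{lem_map}
There are $\varepsilon>0$, continuous functions $g_1,\dots,g_T\colon\Delta\to[0,1]$, and a continuous map $\varphi\colon\Delta\times\R^T\to\R^5$ with the following property. If $P\in\C_n$, $c\in\R^T$, and $c_t$ is within distance $\varepsilon$ of $I(g_t,P)$ for every $t$, then the oscillation of $\varphi(\cdot,c)$ on $P$ exceeds $2\varepsilon$.
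\end{lemma}

\begin{proof}
Let $m\in\{n,n+1\}$. The ordered $m$-configurations form a finite complex with a free action of $\mathfrak{S}_m$, namely the $m$-fold deleted product of $\Delta$. By Theorem~\ref{thm_AKS}, there is a continuous map $\alpha_m$ from $\{(s,P);\ s\in P\in\C_m\}$ to $\R^2$ such that $\alpha_m(\cdot,P)$ is nonconstant on $P$ for every $P$. Extend $\alpha_m$ to $\Delta\times\C_m$ by Tietze's theorem.

Let $g_1,g_2,\dots$ be a dense sequence in the space of continuous functions $\Delta\to[0,1]$, and let $H=[0,1]^{\mathbb{N}}$. Say that $P\in\C_n$ is \emph{compatible} with $c\in H$ if $c_t\in I(g_t,P)$ for all $t$. The set $Z$ of compatible pairs $(P,c)$ is compact. We claim that
\begin{equation}\label{eq_clique}
|P\cap P'|\ge n-1\qquad\text{whenever $P$ and $P'$ are compatible with the same $c$.}
\end{equation}
Otherwise choose four points of $P$, at least two of them outside $P'$. Some $g_t$ is greater than $2/3$ at these four points and less than $1/3$ at the remaining points of $P'$, of which there are at least $n-2$. Then $c_t>2/3$ and $c_t<1/3$, which is absurd.

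We construct continuous maps $\varphi_1,\varphi_2,\varphi_3$ from $\Delta\times H$ to $\R^2$, $\R$ and $\R^2$, respectively. Let $Z_i$ be the compact set of those $(P,c)\in Z$ for which all of $\varphi_1(\cdot,c),\dots,\varphi_i(\cdot,c)$ are constant on $P$, and let $Z_i(c)=\{P;\ (P,c)\in Z_i\}$. Our aim is $Z_3=\emptyset$.

\emph{Step 1.} Consider the pairs $(R,c)\in\C_{n+1}\times H$ such that at least three $n$-element subsets of $R$ are compatible with $c$. They form a compact set. Let $A_1$ be its projection to $H$. For such a pair, every $P$ compatible with $c$ lies in $R$. Otherwise, by~\eqref{eq_clique}, the set $P\cap R$ would have $n-1$ elements and lie in all three subsets, whose intersection has only $n-2$ elements. Thus $R=R(c)$ is determined by $c\in A_1$, and it depends continuously on $c$ because its graph is compact.

Put $\varphi_1(s,c)=\alpha_{n+1}(s,R(c))$ for $c\in A_1$, and extend $\varphi_1$ continuously to $\Delta\times H$. A map that is constant on two $n$-element subsets of $R(c)$ is constant on $R(c)$. Hence $|Z_1(c)|\le1$ for $c\in A_1$.

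It follows that whenever $|Z_1(c)|\ge2$, all members of $Z_1(c)$ have $n-1$ points in common. Indeed, let $P,P'$ be two of them, and suppose that a third member $P''$ misses a point $q\in P\cap P'$. By~\eqref{eq_clique}, $P''=R\setminus\{q\}$, where $R=P\cup P'$. Any two points of $R$ lie together in one of $P,P',P''$, so $R\in\C_{n+1}$. Then $c\in A_1$, a contradiction.

\emph{Step 2.} By compactness, there is $\eta>0$ such that the oscillation of $\alpha_n(\cdot,P)$ on $P$ exceeds $2\eta$ for every $P\in\C_n$. Choose $\delta>0$ so that $\|\alpha_n(s,P)-\alpha_n(s,P')\|_\infty\le\eta$ for all $s$ whenever $\operatorname{dist}(P,P')<\delta$.

Let $A_2$ be the compact set of those $c$ for which $Z_1(c)$ has two members at distance at least $\delta$. For $c\in A_2$, let $Q(c)\in\C_{n-1}$ be the intersection of these two members. By Step~1, it is contained in every member of $Z_1(c)$. The map $Q$ has a compact graph, so it is continuous. Put $\varphi_2(s,c)=\operatorname{dist}(s,Q(c))$ for $c\in A_2$, and extend $\varphi_2$ continuously. For $c\in A_2$ and $P\in Z_1(c)$, this function vanishes at exactly $n-1$ points of $P$. So $Z_2(c)$ is empty for $c\in A_2$. Consequently, for every $c\in H$, any two members of $Z_2(c)$ are at distance less than $\delta$.

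\emph{Step 3.} For each $a\in H$ choose $P_a\in Z_2(a)$, or an arbitrary $P_a\in\C_n$ if $Z_2(a)$ is empty. Since $Z_2$ is compact, $a$ has an open neighborhood $O_a$ such that $\operatorname{dist}(P,P_a)<\delta$ for all $c\in O_a$ and $P\in Z_2(c)$. Take a partition of unity $(\lambda_a)$ subordinate to a finite subcover, and put
\[
\varphi_3(s,c)=\sum_a\lambda_a(c)\,\alpha_n(s,P_a).
\]
If $P\in Z_2(c)$, then $\varphi_3(\cdot,c)$ is within $\eta$ of $\alpha_n(\cdot,P)$, and so it is nonconstant on $P$. Thus $Z_3=\emptyset$.

Let $\Phi=(\varphi_1,\varphi_2,\varphi_3)$. The oscillation of $\Phi(\cdot,c)$ on $P$ has a positive minimum over $(P,c)\in Z$. By uniform continuity, it stays positive if we replace all $c_t$ with $t>T$ by $0$, provided that $T$ is large. Put $\varphi(s,c_1,\dots,c_T)=\Phi(s,(c_1,\dots,c_T,0,0,\dots))$, and extend $\varphi$ continuously to $\Delta\times\R^T$. Any numbers $c_t\in I(g_t,P)$, $t\le T$, can be completed to a sequence compatible with $P$, so for such numbers $\varphi(\cdot,c)$ is nonconstant on $P$. A suitable $\varepsilon$ now exists by compactness.
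\end{proof}

\subsection{Computing with color classes}

A \emph{system} is a finite family of vectors in a finite-dimensional real vector space $V$, with repetitions allowed, divided into color classes. We start with the system $\Sigma_0$ in $\R^N$ that has the following classes, where $e_1,\dots,e_N$ is the standard basis:
\begin{itemize}
\item for each $v\in[N]$, a class of $n-1$ copies of $-e_v$;
\item a class of $n$ copies of $e_1+\dots+e_N$.
\end{itemize}
All our systems arise from $\Sigma_0$ by enlarging the space and adding classes with exactly $n$ members. In a partition into $n$ rainbow sets, every set receives one member of each class of size $n$, and for each $v$ exactly one set receives no member of the class of $-e_v$.

A \emph{regular solution} of a system consists of a partition into rainbow sets $Y_1,\dots,Y_n$ and linear functionals $f_1,\dots,f_n$ on $V$ such that $f_j=\max_kf_k$ on $Y_j$, and the numbers
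\[
s_j(v)=f_j(e_v)-\min_kf_k(e_v)
\]
satisfy $\sum_vs_j(v)=1$ for every $j$. For each $v$, at most one of the numbers $s_j(v)$ is nonzero. Hence $P=\{s_1,\dots,s_n\}$ is an $n$-configuration. A regular solution of an enlarged system restricts to a regular solution of the original system, with the same points $s_j$.

For $w\in V$ and $b\in[n-1]$, \emph{adding a $(w,b)$-gate} means replacing $V$ by $V\oplus\R y$, where $y$ is a new basis vector, and adding a class of $n-b$ copies of $-y$ and $b$ copies of $w-y$.

\begin{lemma}\label{lem_gate}
Consider a regular solution of a system with a $(w,b)$-gate, and reals $\zeta_1,\dots,\zeta_n$ such that $f_j(w)-\zeta_j$ is independent of $j$. Then there is a number $\theta$ between the $b$th and the $(b+1)$st largest of the $\zeta_j$ such that $f_j(y)-(\zeta_j-\theta)^+$ is independent of $j$.
\end{lemma}

\begin{proof}
Let $\sigma_j=f_j(y)-\min_kf_k(y)\ge0$ and $\theta=\max_j(\zeta_j-\sigma_j)$. For the $b$ sets $Y_j$ that receive $w-y$, we have $\zeta_j-\sigma_j=\theta$, and so $\zeta_j\ge\theta$. For the other $n-b$ sets we have $\sigma_j=0$, and so $\zeta_j\le\theta$. In both cases $\sigma_j=(\zeta_j-\theta)^+$.
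\end{proof}

Fix a system $\Sigma$, a compact space $K$, and a rule assigning a point $c\in K$ to each regular solution of $\Sigma$. A continuous function $F\colon\Delta\times K\to\R$ is \emph{computable} if, after adding finitely many gates to $\Sigma$, there is a vector $w$ such that in every regular solution $f_j(w)-F(s_j,c)$ is independent of $j$. We then say that $w$ \emph{carries} $F$. Two sequences of gates can be added one after the other, so the computable functions form a vector space.

A computable function $F$ is \emph{sparse} if $F\ge0$ and, in every regular solution of $\Sigma$, at most $n-3$ of the values $F(s_j,c)$ are nonzero. For example, the coordinate $s(v)$ is carried by $e_v$ and is sparse.

\begin{lemma}\label{lem_dense}
If the sparse functions separate the points of $\Delta\times K$, then every continuous function on $\Delta\times K$ is a uniform limit of computable functions.
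\end{lemma}

\begin{proof}
Let $w$ carry $F$. Suppose that for some fixed $a\in[n-2]$, in every regular solution at most $a$ of the values $F(s_j,c)$ are positive and at most $n-a-2$ are negative. Then the $(a+1)$st and the $(a+2)$nd largest values are both $0$. By Lemma~\ref{lem_gate}, a $(w,a+1)$-gate shows that $F^+$ is computable.

Fix $v\in[N]$, and let $L_v$ be the space of computable functions that vanish wherever $s(v)=0$. For $F\in L_v$, at most one value $F(s_j,c)$ is nonzero, so $F^+\in L_v$ (take $a=1$). Thus $L_v$ is closed under maxima and minima. Taking $a=n-3$, we also see that for every sparse $u$ and every $\lambda>0$,
\[
\min\{u,\lambda s(v)\}=u-(u-\lambda s(v))^+\in L_v.
\]

Let $F$ be any continuous function. We claim that at any two points of $\Delta\times K$, the function $s(v)F$ agrees with a member of $L_v$. If $s(v)$ vanishes at one of the points, a multiple of $s(v)$ will do. Otherwise, note that the span of the sparse functions separates points and contains the constant $1=s(1)+\dots+s(N)$. So some linear combination of sparse functions has the required two values. Replacing each sparse function $u$ in it by $\min\{u,\lambda s(v)\}$, with $\lambda$ large, does not change these values. This proves the claim.

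By the lattice version of the Stone--Weierstrass theorem~\cite{St}, a continuous function on a compact space lies in the closure of a lattice of continuous functions if it agrees with a member of the lattice at every pair of points. Hence $s(v)F$ lies in the closure of $L_v$. Summing over $v$ finishes the proof.
\end{proof}

\paragraph{A system without regular solutions.}
Take $\varepsilon$, $g_1,\dots,g_T$ and $\varphi$ from Lemma~\ref{lem_map}. First apply Lemma~\ref{lem_dense} with $\Sigma=\Sigma_0$ and $K$ a single point. After adding gates, we have vectors $w_t$ carrying functions $\tilde g_t\colon\Delta\to\R$ with $|\tilde g_t-g_t|\le\varepsilon$. For each $t$ add a $(w_t,3)$-gate, with new vector $y_t$, and call the resulting system $\Sigma_1$.

For each regular solution of $\Sigma_1$, Lemma~\ref{lem_gate} provides numbers $c_t\in I(\tilde g_t,P)$ such that $f_j(y_t)-(\tilde g_t(s_j)-c_t)^+$ is independent of $j$. Each $c_t$ is within $\varepsilon$ of $I(g_t,P)$. This defines a rule with values $c=(c_1,\dots,c_T)$ in $K=[-\varepsilon,1+\varepsilon]^T$. The functions
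\[
(\tilde g_t(s)-c_t)^+\qquad\text{and}\qquad(c_t-\tilde g_t(s))^+
\]
are carried by $y_t$ and $y_t-w_t$, respectively. They are sparse, since they are nonzero at no more than $3$ and $n-3$ points of $P$, respectively. Together with the coordinates $s(v)$, they separate the points of $\Delta\times K$.

By Lemma~\ref{lem_dense}, after adding more gates we have five vectors carrying the coordinates of a map $\tilde\varphi\colon\Delta\times K\to\R^5$ with $\|\tilde\varphi-\varphi\|_\infty\le\varepsilon$. For each of these five vectors, add a class consisting of $n$ copies of it. Call the resulting system $\Sigma_2$.

In a regular solution of $\Sigma_2$, the functionals $f_1,\dots,f_n$ agree on each of the five vectors. Hence $\tilde\varphi(\cdot,c)$ is constant on $P$, and $\varphi(\cdot,c)$ has oscillation at most $2\varepsilon$ on $P$. This contradicts Lemma~\ref{lem_map}. Thus $\Sigma_2$ has no regular solution.

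\subsection{Proof of Theorem~\ref{thm_false}}

Disjoint simplices need not lie in different cells of a power diagram, so we must also exclude a weaker kind of solution. A \emph{weak solution} of a system consists of a partition into rainbow sets $Y_1,\dots,Y_n$ and nonzero linear functionals $f_{jk}=-f_{kj}$, for $j\ne k$, such that $f_{jk}\ge0$ on $Y_j$. Note that then $f_{jk}\le0$ on $Y_k$.

\paragraph{Excluding weak solutions.}
For $w\in V$, \emph{adding a $w$-test} means replacing $V$ by $V\oplus\R y$ and adding the class $y+w,\ y+2w,\ \dots,\ y+nw$.

When a gate or a test is added, a weak solution of the new system restricts to a weak solution of the old one. Indeed, if $f_{jk}$ vanished on $V$, it would be constant on the new class. This class meets both $Y_j$ and $Y_k$, so the constant would be $0$, and $f_{jk}$ would vanish identically. In particular, every $f_{jk}$ is nonzero on the initial space $\R^N$.

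Call a vector $w$ \emph{cyclic} for a weak solution if $f_{jk}(w)$, $f_{kl}(w)$ and $f_{lj}(w)$ are all positive for some distinct $j,k,l$. We claim that every weak solution of $\Sigma_2$ has a cyclic vector.

Let $B_j$ be the set of those $v$ for which $Y_j$ receives no member of the class of $-e_v$. The sets $B_j$ partition $[N]$. Put $x_j=\sum_{v\in B_j}e_v$. The value $f_{jk}(e_v)$ is nonnegative for $v\in B_j$, nonpositive for $v\in B_k$, and zero otherwise. These values are not all zero, and they sum to zero because $e_1+\dots+e_N$ lies in both $Y_j$ and $Y_k$. After rescaling, we may therefore assume that
\[
f_{jk}(x_j)=1,\qquad f_{jk}(x_k)=-1,\qquad f_{jk}(x_l)=0\quad\text{for }l\ne j,k.
\]
Suppose that there is no cyclic vector. By Gordan's theorem of the alternative, for all distinct $j,k,l$ some nontrivial nonnegative combination of $f_{jk},f_{kl},f_{lj}$ vanishes. Evaluating it at $x_j,x_k,x_l$ shows that its three coefficients are equal, so $f_{jk}+f_{kl}+f_{lj}=0$. With $f_1=0$ and $f_j=f_{j1}$ we obtain $f_{jk}=f_j-f_k$. Then $f_j=\max_kf_k$ on $Y_j$, and $\sum_vs_j(v)=f_{jk}(x_j)=1$ for any $k\neq j$. This is a regular solution of $\Sigma_2$, a contradiction. The claim is proved.

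The weak solutions of $\Sigma_2$ with all $f_{jk}$ of norm $1$ form a compact space, and each vector is cyclic on an open subset of it. Hence there is a finite set $W$ containing a cyclic vector for every weak solution. Add a $w$-test for each $w\in W$, and then any number of further tests. Call the result $\Sigma_3$.

Suppose that $\Sigma_3$ has a weak solution, and let $w\in W$. Let $y+t_jw$ be the member of the $w$-test received by $Y_j$; the numbers $t_j$ are distinct. From
\[
f_{jk}(y+t_jw)\ge0\ge f_{jk}(y+t_kw)
\]
we see that $f_{jk}(w)>0$ implies $t_j>t_k$. So no $w\in W$ is cyclic for the restriction of this solution to $\Sigma_2$, contrary to the choice of $W$. Thus $\Sigma_3$ has no weak solution.

\paragraph{Passing to points in general position.}
Let $h$ be the total number of gates and tests in $\Sigma_3$. The system lies in a space of dimension $d=N+h$, and by the choice of the number of tests, $d$ can be any sufficiently large integer. There are $N+6+h=d+6$ classes, each with at most $n$ members. Since $N=7n$, the number of vectors is
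\[
N(n-1)+(6+h)n=(d-1)n.
\]
Add one last class, consisting of $n$ copies of the origin. We now have a balanced $(d+7)$-colored family of $dn$ points in $\R^d$.

Take a sequence of perturbations of this family that are in general position and converge to it. Suppose that each of them has a partition into $n$ rainbow sets with pairwise disjoint convex hulls. Passing to a subsequence, we may assume that the partition $Y_1,\dots,Y_n$ is always the same. Separate the perturbed $Y_j$ and $Y_k$ by an affine function whose linear part has norm $1$. Both sets contain a perturbed copy of the origin, so the constant term tends to $0$. Along a further subsequence, the linear parts converge to functionals $f_{jk}$ that give a weak solution of $\Sigma_3$. This is impossible, so one of the perturbations is the required set. \qed

\section{Concluding remarks}

Our construction relies on compactness and gives no explicit value of $d$. By Theorem~\ref{thm_discrete}, a counterexample in $\R^d$ with the least $n$ has $n$ dividing the least common multiple of $1,2,\dots,d$. For $d\in\{5,6\}$, the theorem leaves only $n=15$ and $n=20$ as candidates.

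\begin{problem}
What is the smallest dimension in which Conjecture~\ref{conj} fails?
\end{problem}

The number of colors in Theorem~\ref{thm_false} can sometimes be lowered. Avvakumov and Kudrya~\cite{AK} showed that $\R^2$ can be replaced by $\R$ in Theorem~\ref{thm_AKS} if $m$ is neither a prime power nor twice a prime power. This applies to $m=20$ and $m=21$. For $n=20$, the map $\varphi$ can therefore take values in $\R^3$, and the same proof with $N=5n$ gives counterexamples with $d+5$ colors. Three values of $r-d$ remain between this and Theorem~\ref{thm_known}, and we could not decide them.

\begin{problem}
Does Conjecture~\ref{conj} hold for $r=d+2$, $r=d+3$ or $r=d+4$?
\end{problem}

Finally, a fixed number of extra dimensions does not rescue the conjecture. For any fixed $k\ge0$, the proof with $N=(7+k)n$ gives, for all large $d$, a set of $(d-k)n$ points in general position in $\R^d$, at most $n$ of each color, with no partition into $n$ rainbow sets with pairwise disjoint convex hulls.

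\end{document}
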